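\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\ALG}{\textsf{ALG}}
\newcommand{\OPT}{\textsf{OPT}}

\title{Prophet Inequality on I.I.D.\ Distributions:\\
A Short Proof that One Query Beats $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the single-choice prophet inequality for $n$ i.i.d.\ values whose distribution is unknown, apart from the answer to one quantile query. Li, Wu and Wu~\cite{LWW22} showed that their observe-and-accept algorithm is $0.6718$-competitive as $n\to\infty$. Their proof discretizes the random threshold of the algorithm and solves a linear program with about $300$ variables by computer. We give a short proof, checkable by hand, that the same algorithm with slightly different parameters is $0.673$-competitive for every $n$. We condition on the time at which the secretary algorithm would stop. This time depends only on the relative order of the values, and the analysis needs only its range and its mean.
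\end{abstract}

\section{Introduction}

In the prophet inequality problem, $n$ independent non-negative values are shown to a gambler one at a time. She may keep one of them, and only at the moment it is shown. Her expected gain is compared with the expected maximum, and the worst-case quotient is the \emph{competitive ratio}. For known distributions the optimal ratio is $1/2$~\cite{KS77,SC84}. It rises to about $0.745$ when the distributions are identical: the upper bound is due to Hill and Kertz~\cite{HK82,Ker86}, and Correa et al.~\cite{CFH17} gave a matching algorithm. If the common distribution is unknown, the optimal ratio falls to $1/e$~\cite{CDFS19}.

Li, Wu and Wu~\cite{LWW22} proposed an intermediate model, in which the gambler may ask for one quantile of the distribution. Using the answer as a fixed threshold gives $1-1/e\approx 0.632$, and one threshold cannot guarantee more~\cite{EHKS18}. The main theorem of~\cite{LWW22} is that one query nevertheless suffices for the ratio $0.6718$. Their \emph{observe-and-accept} algorithm uses the queried threshold in a first phase. If it accepts nothing there, it lowers the threshold to the largest value it has seen.

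The algorithm is simple, but its analysis is not, because the second threshold is random. The proof in~\cite{LWW22} cuts the range of this threshold into $100$ segments and derives three families of inequalities for each segment. It then passes to the limit $n\to\infty$ and gives the resulting factor revealing linear program (LP) to a solver. This leaves a natural question.
\begin{quote}
\emph{Is there a short argument, with no computer, that explains why one query beats $1-1/e$?}
\end{quote}

Further related work is discussed in Appendix~\ref{app:related}.

\subsection{Our Contribution}

\paragraph{A Short Proof for Every $n$.}
We prove that observe-and-accept is $0.673$-competitive when it queries the quantile $1-0.73/n$ and changes phase after $2n/3$ values (Theorem~\ref{thm:main}). This implies the main theorem of~\cite{LWW22}. The proof has no LP, no discretization and no limit in $n$. Its only non-rational estimates are $\ln(3/2)>2/5$ and $e^{-0.73}<0.482$. When $2n/3$ is not an integer we round it at random. For $n\ge 100$ it can simply be rounded down, so that the algorithm is deterministic.

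\paragraph{Techniques.}
Observe-and-accept runs the single-threshold algorithm and the secretary algorithm side by side, and stops as soon as either of them accepts. The secretary algorithm looks only at relative order. Hence the largest value it sees has the distribution function $\bbE[F(z)^{\sigma}]$, where $\sigma$ is its stopping time and $F$ is the distribution function of one value. Since $\sigma$ lies in $[2n/3,n]$ and has mean at least $14n/15$, convexity bounds this function by two terms (Lemma~\ref{lem:key}). That one bound controls the gain of the algorithm both above and below the queried threshold.

\paragraph{Relation to Earlier Work.}
The model and the algorithm are from~\cite{LWW22}. That paper also computes the probability of reaching a given step by symmetry, in its upper bound of $0.6921$ for the algorithm. Comparing the tails of the gambler and the prophet at each level is a standard method, used for quantile thresholds by Correa, Saona and Ziliotto~\cite{CSZ19} and by Harb~\cite{Har25}. Our convexity step is the Edmundson--Madansky bound~\cite{Mad59}. What we add is the reduction of the whole analysis to Lemma~\ref{lem:key}. None of these works is needed to follow the proof.

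Our aim is simplicity, and $0.673$ is not a record. A follow-up to~\cite{LWW22} by Feng et al.~\cite{FLL25} reaches $0.6862$ as $n\to\infty$ by using more phases; see also~\cite[Table~1]{FJWX26}. We do not recover that constant. The full text of~\cite{FLL25} was not available to us, so our comparison of proofs refers to~\cite{LWW22}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:warmup} treats the two component algorithms separately and proves the key lemma. Section~\ref{sec:main} combines them to prove the theorem, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The values $x_1,\ldots,x_n$ are independent draws from an unknown distribution $D$ on $[0,\infty)$. As in~\cite{LWW22}, $D$ has no mass points. We assume $n\ge2$, since for $n=1$ the gambler just accepts $x_1$. Let $\tau$ be the index that an algorithm accepts and let $X=x_\tau$ be its gain. If it accepts nothing, then $\tau=n+1$ and $X=0$. We write
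\[
x^*=\max\{x_1,\ldots,x_n\},\qquad \ALG=\bbE[X],\qquad \OPT=\bbE[x^*].
\]
The algorithm is \emph{$\alpha$-competitive} if $\ALG\ge\alpha\cdot\OPT$ for every $D$.

\paragraph{Query.}
Let $F(z)=\Pr[x_1<z]$ and $G(z)=1-F(z)$. On a query $q\in(0,1)$, the oracle returns $v(q)=\inf\{z:F(z)\ge q\}$. Since $F$ is continuous and $F(0)=0$, we have $F(v(q))=q$ and $v(q)>0$.

\paragraph{Tail Probabilities.}
The mean of a non-negative random variable is the integral of its tail. An algorithm is therefore $\alpha$-competitive if, for every $D$,
\begin{equation}\label{eq:dominance}
\Pr[X\ge z]\ \ge\ \alpha\cdot\Pr[x^*\ge z]\qquad\text{for all levels } z>0.
\end{equation}
For the prophet, independence and the union bound give $\Pr[x^*\ge z]=1-F(z)^n\le n\cdot G(z)$.

\paragraph{Relative Order.}
Ties have probability zero, and we ignore them. We call $x_i$ a \emph{record} if it exceeds all earlier values. Permuting $x_1,\ldots,x_i$ changes neither their joint distribution nor their maximum, which gives the following classical fact.

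\begin{fact}\label{fact:order}
For each $i$, the relative order of $x_1,\ldots,x_i$ is uniformly random and is independent of $\max\{x_1,\ldots,x_i\}$.
\end{fact}

\section{Warm-up and the Key Lemma}\label{sec:warmup}

\subsection{The Single-Threshold Algorithm}

We first recall, for motivation only, the tail proof of the ratio $1-1/e$ (cf.~\cite{CSZ19}). Accept the first value that is at least $\theta=v(1-1/n)$. Then $\Pr[X\ge\theta]=1-(1-1/n)^n\ge 1-1/e$, which proves~\eqref{eq:dominance} for $z<\theta$. An accepted value is distributed as $D$ conditioned on being at least $\theta$. So for $z\ge\theta$,
\[
\Pr[X\ge z]=\frac{G(z)}{G(\theta)}\cdot\Pr[X\ge\theta]\ \ge\ (1-1/e)\cdot n\cdot G(z)\ \ge\ (1-1/e)\cdot\Pr[x^*\ge z].
\]
A higher threshold improves the constant in the second case, but makes it more likely that nothing is accepted. The secretary algorithm will make up for this loss.

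\subsection{The Secretary Algorithm}

Let the \emph{break-point} $m$ be $2n/3$ if this is an integer. Otherwise round $2n/3$ up or down at random, independently of the values, so that $\bbE[m]=2n/3$. The secretary algorithm~\cite{GM66} skips $m$ values and stops at the next record. Let $\sigma$ be the index of that record, with $\sigma=n$ if there is none. The largest value that the secretary algorithm sees is
\[
M=\max\{x_1,\ldots,x_\sigma\}.
\]

\begin{lemma}\label{lem:key}
For any $z>0$, let $y=F(z)^n$. Then $\Pr[M<z]\le\dfrac{y^{2/3}+4y}{5}$.
\end{lemma}

\begin{proof}
The event $\sigma=i$ is determined by $m$ and the relative order of $x_1,\ldots,x_i$. By Fact~\ref{fact:order},
\[
\Pr[M<z]=\sum_{i=1}^n\Pr[\sigma=i]\cdot F(z)^i=\bbE\big[y^{\sigma/n}\big].
\]

Next we bound the mean of $\sigma$. Fix $m$ and $0\le i<n$. If $i\le m$, then $\sigma>i$. If $i>m$, then $\sigma>i$ exactly when the largest of the first $i$ values is among the first $m$, which has probability $m/i$. No integer lies strictly between the possible values of $m$, so averaging over $m$ gives $\Pr[\sigma>i]=\min\{1,\frac{2n}{3i}\}$, read as $1$ when $i=0$. This is non-increasing in $i$, and $\ln\frac32>\frac25$. Hence
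\begin{equation}\label{eq:mean}
\bbE[\sigma]=\sum_{i=0}^{n-1}\Pr[\sigma>i]\ \ge\ \int_0^n\min\Big\{1,\frac{2n}{3t}\Big\}\,dt
=\frac{2n}{3}\Big(1+\ln\frac32\Big)\ \ge\ \frac{14n}{15}.
\end{equation}

Finally, $\sigma\ge\min\{m+1,n\}\ge 2n/3$, so $\sigma/n\in[\frac23,1]$. On this interval the convex function $t\mapsto y^t$ lies below its chord:
\[
y^t\le y+3(1-t)\cdot(y^{2/3}-y).
\]
Set $t=\sigma/n$ and take expectations. Since $3(1-\bbE[\sigma]/n)\le\frac15$ by~\eqref{eq:mean} and $y^{2/3}\ge y$, we obtain $\bbE[y^{\sigma/n}]\le y+\frac15(y^{2/3}-y)$, as claimed.
\end{proof}

\section{Beating \texorpdfstring{$1-1/e$}{1-1/e} with One Query}\label{sec:main}

Algorithm~\ref{alg:main} accepts as soon as one of the two component algorithms does. If it gets past step $m$, all values so far are below $\theta$, and it then accepts the first value above $\max\{x_1,\ldots,x_m\}$. It is thus the observe-and-accept algorithm of~\cite{LWW22}, with parameters $c=0.73$ and $\rho=2/3$ in their notation.

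\begin{algorithm}[ht]
\caption{Observe-and-Accept}\label{alg:main}
Query $\theta:=v(1-0.73/n)$ and choose the break-point $m$ as in Section~\ref{sec:warmup}\;
\For{$i=1,2,\ldots,n$}{
  \If{$x_i\ge\theta$, or $i>m$ and $x_i$ is a record}{
    accept $x_i$ and stop\;
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $n\ge 2$, Algorithm~\ref{alg:main} makes one query and is $0.673$-competitive for the prophet inequality problem on unknown i.i.d.\ distributions.
\end{theorem}

We prove~\eqref{eq:dominance} with $\alpha=0.673$ in the next two subsections. Throughout, $\sigma$ and $M$ are defined from the whole sequence, whether or not the algorithm stops earlier. We use the estimate\footnote{The first six terms of the exponential series give $e^{0.73}>2.0748>1/0.482$.}
\begin{equation}\label{eq:numeric}
F(\theta)^n=(1-0.73/n)^n\le e^{-0.73}<0.482.
\end{equation}

\subsection{Levels Above the Threshold}

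Let $z\ge\theta$. If the algorithm reaches step $i$ and $x_i\ge z$, then it accepts $x_i$. Reaching step $i$ is independent of $x_i$, so $\Pr[X\ge z]=G(z)\cdot\sum_{i=1}^n\Pr[\tau\ge i]$. This also holds for $z=\theta$, where $G(\theta)=0.73/n$. Therefore
\[
\Pr[X\ge z]=\frac{n\cdot G(z)}{0.73}\cdot\Pr[X\ge\theta].
\]
No value below $\theta$ is accepted before step $\sigma$, so $M\ge\theta$ implies $X\ge\theta$. Apply Lemma~\ref{lem:key} at the level $\theta$. Using~\eqref{eq:numeric} and $0.482^2<0.615^3$, we get
\[
\Pr[X\ge\theta]\ \ge\ 1-\frac{0.615+4\cdot0.482}{5}=0.4914\ >\ 0.673\cdot0.73.
\]
Hence $\Pr[X\ge z]\ge0.673\cdot n\cdot G(z)\ge0.673\cdot\Pr[x^*\ge z]$.

\subsection{Levels Below the Threshold}

Let $0<z<\theta$ and $y=F(z)^n$. Suppose that $X<z$ but $M\ge z$. A value below $\theta$ can be accepted only as the first record after step $m$, and it then equals $M$. So the algorithm has accepted nothing. This means that $z\le x^*<\theta$ and that $x^*$ is among the first $m$ values. By Fact~\ref{fact:order}, the latter event has probability $\frac{\bbE[m]}{n}\cdot(F(\theta)^n-y)$. Adding $\Pr[M<z]$, and using Lemma~\ref{lem:key} and~\eqref{eq:numeric}, we have
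\[
\Pr[X<z]\ \le\ \frac{y^{2/3}+4y}{5}+\frac23\cdot(0.482-y).
\]
The AM--GM inequality for $4y$, $4y$ and $\frac1{16}$ gives $y^{2/3}\le\frac83y+\frac1{48}$. Therefore
\[
\Pr[X<z]\ \le\ \Big(\frac8{15}+\frac45-\frac23\Big)\cdot y+\frac1{240}+\frac23\cdot0.482=\frac23y+0.3255.
\]
Hence $\Pr[X\ge z]\ge0.6745-\frac23y\ge0.673\cdot(1-y)=0.673\cdot\Pr[x^*\ge z]$. This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{Remark.}
The algorithm is deterministic when $3$ divides $n$. For any $n\ge100$ one may also take $m=\lfloor2n/3\rfloor$. Indeed, the proof needs only $\sigma\ge2n/3$, $\bbE[m]\le2n/3$ and $\bbE[\sigma]\ge14n/15$. The first two are immediate. For the third, $m\ge0.66n$, so the integral in~\eqref{eq:mean}, with $0.66n$ in place of $2n/3$, gives $\bbE[\sigma]\ge0.66n\cdot(1-\ln0.66)>0.934n>14n/15$.

\section{Conclusion and Open Problems}\label{sec:conclusion}

The advantage of one query over one threshold follows from the range and the mean of the secretary stopping time. Two questions remain.

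The first is whether the ratio $0.6862$ of~\cite{FLL25} has an equally short proof. Our argument below the threshold uses the fact that an accepted value is the largest seen so far. A rule that also accepts the second largest would need a counterpart of Lemma~\ref{lem:key} for that order statistic.

The second is to determine the best ratio achievable with one query. As $n\to\infty$, it lies between $0.6862$ and the full-information ratio of about $0.745$.

\appendix

\section{Related Works}\label{app:related}

\paragraph{Prophet Inequality with Several Thresholds.}
Perez-Salazar, Singh and Toriello~\cite{PST22} study i.i.d.\ algorithms with at most $k$ thresholds through an infinite-dimensional LP. They obtain about $0.708$ for $k=2$, and approach the full-information ratio as $k$ grows. Each of their thresholds requires its own quantile, so these results do not apply to a single query.

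\paragraph{Prophet Inequality with Other Information.}
With $o(n)$ samples, the optimal ratio remains $1/e$~\cite{CDFS19}. With $O(n)$ samples, one can get within any fixed distance of the full-information ratio~\cite{RWW20}. Feng, Jin, Wu and Xiang~\cite{FJWX26} obtain $0.7419$ when the gambler is told only $\bbE[x^*]$, a quantity that one quantile does not determine.

\end{document}
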